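# Quantum Level Velocities and Classical Barriers: An Exact Sum Rule and the Persistence of Quadratic Scaling in the Standard Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact sum rule for the variance $\sigma^2$ of the level velocities of a quantum map with $N$ states, averaged over the kicking strength $k$. It needs no periodic orbits and no assumption on the dynamics. It implies that the time average which determines $\sigma^2/N^2$ converges on the scale of the Heisenberg time. From this we prove, for almost every $k$, that $\sigma^2/N^2$ lies asymptotically between two classical variances, one fixed by the KAM curves and the other by the ergodic decomposition. For the standard map both are asymptotic to an explicit multiple of $\sqrt{k}$ at small $k$. At large $k$ we show that $\sigma^2$ is of order $N^2$ for almost every $k$ in an open dense set. The diffusion law $\sigma^2\propto N$ therefore holds asymptotically on no interval of large $k$.

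## I. INTRODUCTION

The slopes of energy levels with respect to a parameter are the diagonal matrix elements of the perturbation. Their variance therefore measures both the sensitivity of the spectrum and the departure of the eigenfunctions from ergodicity. For chaotic systems it is expected to be set by a classical correlation function [1,2].

Lakshminarayan, Cerruti and Tomsovic (LCT) [3] studied this variance for the standard map. A diagonal approximation to the periodic orbit sum led them to

$$\sigma^2\simeq g\,\frac{N}{4\pi^2}\,D(k)\tag{1}$$

in the chaotic regime, where $D$ is a diffusion coefficient and $g$ a symmetry factor. For a mixed phase space they exchanged the long-time and classical limits and obtained $\sigma^2\simeq c_2(k)N^2$. They expected $c_2$ to vanish after the transition to chaos, near $k=5$. Both arguments are heuristic.

For Anosov systems the general rigorous bounds gain only a logarithm over the trivial one [4]. Asymptotic formulas are known in arithmetic models [5] and for random eigenbases of Walsh baker's maps [6]. In mixed systems the difficulty is that true eigenfunctions can combine quasimodes from different regions [7]. Asch and Knauf obtained the classical limit of Bloch velocities on KAM tori [8]. Building on Hassell's variation of a parameter [9], Gomes showed that suitable families of nearly integrable Hamiltonians are not quantum ergodic for almost every parameter. Gomes and Hassell found scarring on their tori [10]. These results do not give the size of $\sigma^2$ for the standard map, and they do not reach strong kicks.

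Here we treat the deterministic map and obtain four results.

1. An exact identity for the averaged variance, of which Eq. (1) is the random matrix evaluation (Theorem 1).
2. A bound on the time needed to reach the diagonal matrix elements (Theorem 2).
3. Classical lower and upper bounds on the whole distribution of velocities, for almost every $k$ and along all $N$ (Theorem 3).
4. For the standard map, the asymptotic size of $\sigma^2/N^2$ at small $k$ (Theorem 4), and its positivity within every interval of large $k$ (Theorem 5).

We use the level gas of Pechukas and Yukawa [11,12]. The quantity that we differentiate is modelled on the interaction virial functionals of dispersive equations [13]. The lower bound follows the idea of Mazur's inequality [14], with an operator that is only approximately conserved.

### A. The quantum map and the sum rule

Let $V(q)$ be smooth, real and of period one, and put $w=kV'/4\pi^2$. The classical map of the unit torus is

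$$T=S\circ G,\qquad G(q,p)=(q,\,p+w(q)),\qquad S(q,p)=(q+p,\,p).$$

The standard map has $V=\cos2\pi q$. Quantum states are sequences with $\psi(n+N)=(-1)^N\psi(n)$, at positions $q_n=(n+a)/N$, where $a$ is an arbitrary phase. The propagator is

$$U=Fe^{ikW},\qquad \langle n|F|n'\rangle=\frac{e^{i\pi(n-n')^2/N}}{\sqrt{iN}},\qquad W=\frac{N}{2\pi}V(q_n).\tag{2}$$

Up to conjugation by the kick, this is the matrix of Ref. [3].

The eigenvalues $z_j=e^{i\phi_j}$ and orthonormal eigenvectors $\psi_j$ can be chosen analytic in $k$ [15]. Matrix elements refer to this basis. The velocities are $v_j=\phi_j'$, and $\sigma^2$ is their variance over $j$. A *crossing* is an isolated value of $k$ at which $z_i=z_j$ for some pair. A bounded interval contains finitely many.

Differentiating $U\psi_j=z_j\psi_j$ gives $v_j=W_{jj}$ and

$$(z_j-z_i)\langle\psi_i|\psi_j'\rangle=iz_iW_{ij}\qquad(i\ne j).$$

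In particular $W_{ij}=O(|z_i-z_j|)$ for $i\neq j$, so the sums below stay bounded at crossings. Differentiating $W_{jj}$ then gives

$$v_j'=\sum_{i:\,z_i\ne z_j}|W_{ij}|^2\cot\frac{\phi_j-\phi_i}{2}.\tag{3}$$

Let $s$ be the odd $2\pi$-periodic function with $s(x)=x-\pi$ on $(0,2\pi)$ and $s(0)=0$. Define

$$X_j=\sum_i s(\phi_j-\phi_i),\qquad Y=\sum_{i<j}s(\phi_i-\phi_j)(v_i-v_j)=\sum_jX_jv_j .$$

Up to sign, $X_j/2\pi$ is the fluctuation of the level staircase at $\phi_j$. We have $\sum_jX_j=0$ and $|X_j|\le\pi N$.

Between crossings,

$$Y'=\sum_{i<j}(v_i-v_j)^2+\sum_jX_jv_j',\tag{4}$$

and the first sum equals $N^2\sigma^2$. Permanently degenerate pairs have $v_i=v_j$ and contribute nothing to it. At a crossing, each crossing pair makes $Y$ jump by $-2\pi|v_i-v_j|$.

For $z_i\ne z_j$, let $\omega_{ij}\in(0,\pi]$ be the length of the shorter arc between them. Let $n_{ij}\ge1$ be the number of levels on that arc, with those at its ends counted with weight $1/2$. With the mean spacing $\Delta=2\pi/N$, put

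$$g_{ij}=\tfrac12\,(n_{ij}\Delta-\omega_{ij})\cot\frac{\omega_{ij}}2,\tag{5}$$

and put $g_{ij}=0$ if $z_i=z_j$.

The function $\sum_is(\phi-\phi_i)$ rises with slope $N$ and drops by $2\pi$ at each level. Along the arc, taken counterclockwise, it therefore changes by $N(\omega_{ij}-n_{ij}\Delta)$. Inserting Eq. (3) and collecting the two terms of each pair gives

$$\sum_jX_jv_j'=-N\sum_{i\ne j}g_{ij}|W_{ij}|^2.\tag{6}$$

Take a real smooth function $\eta(k)$ of compact support with $\int\eta^2=1$. Write $\langle f\rangle=\int\eta^2f\,dk$, and define the width of the window by $\ell^{-2}=\int\eta'^2$. Let $\xi\le\pi N$ be the supremum of the $|X_j|$ over the window.

Now integrate Eq. (4), including the jumps, against $\eta^2/N^2$. The left side becomes $R=-N^{-2}\int(\eta^2)'Y\,dk$. Since $\sum_jX_j=0$, we have $|Y|\le N\xi\sigma$, and the Cauchy–Schwarz inequality bounds $R$. This proves the sum rule.

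**Theorem 1.** *For every $N$ and every window,*

$$\langle\sigma^2\rangle=\frac{N}{4\pi^2}\Big\langle\sum_{i\ne j}g_{ij}|V_{ij}|^2\Big\rangle+\frac{2\pi}{N^2}\sum_{\rm crossings}\eta^2\,|v_i-v_j|+R,\qquad |R|\le\frac{2\xi}{N\ell}\langle\sigma^2\rangle^{1/2}.\tag{7}$$

*The second sum counts each crossing of each unordered pair once.*

The remainder is negligible even at the scale of Eq. (1). If $\langle\sigma^2\rangle$ is of order $N$, its relative size is $O(\xi/\ell N^{3/2})$, which is at worst $O(1/\ell\sqrt N)$.

The weights $g_{ij}$ account for the symmetry factor. Suppose the eigenangles have the circular ensemble density $P\propto\prod_{i<j}|z_i-z_j|^\beta$ with $\beta>0$. The pairing used in Eq. (6) gives

$$\sum_{i\ne j}g_{ij}=-\frac{2}{\beta N}\sum_jX_j\,\partial_j\ln P .$$

The function $X_j$ jumps only where $P$ vanishes, and elsewhere $\partial_jX_j=N-1$. Integration by parts yields

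$$\mathbb E\,\frac1N\sum_{i\ne j}g_{ij}=\frac2\beta\Big(1-\frac1N\Big).\tag{8}$$

If there are no crossings and $|V_{ij}|^2$ is replaced by $D/N$, Eq. (7) becomes Eq. (1) with $g=2/\beta$. This replacement is a statistical hypothesis, and we do not use it below.

## II. SEMICLASSICAL THEORY

### A. The Heisenberg time

Write $\|A\|$ for the operator norm and $\|A\|_2^2=N^{-1}{\rm Tr}A^\dagger A$. The quantity

$$M(k)=\frac1N\sum_{z_i\ne z_j}\frac{|V_{ij}|^2}{|z_i-z_j|}$$

measures the weight of $V$ on nearly degenerate pairs. The sum rule controls it, because both the crossing term and the part of $g_{ij}$ containing $n_{ij}$ are nonnegative.

We use the elementary bounds

$$\omega\cot\frac\omega2\le2,\qquad \sigma^2\le\frac N{4\pi^2}\sum_jV_{jj}^2,\qquad |R|\le \frac{N\|V\|}{\ell}.$$

With these, Eq. (7) gives

$$\Delta\Big\langle\sum_{i<j}n_{ij}|V_{ij}|^2\cot\frac{\omega_{ij}}2\Big\rangle\le{\rm Tr}V^2+\frac{4\pi^2\|V\|}{\ell}.$$

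Since $n_{ij}\ge1$ and $2/|z_i-z_j|\le1+\cot(\omega_{ij}/2)$, it follows that

$$\langle M\rangle\le\frac{N\|V\|^2}{2\pi}+\frac{2\pi\|V\|}{\ell}+\frac{\|V\|^2}2.\tag{9}$$

In a fixed window, the set where $M>N^2\ln^2N$ thus has weight $O(1/N\ln^2N)$. This is summable over $N$, so the Borel–Cantelli lemma applies.

Next consider the finite time average and the associated variance,

$$V_t=\frac1t\sum_{n=0}^{t-1}U^{-n}VU^n,\qquad \sigma_t^2=\frac{N^2}{4\pi^2}\Big[\|V_t\|_2^2-\big(N^{-1}{\rm Tr}V\big)^2\Big].$$

The operator $V_t$ has the same diagonal as $V$. Its squared off-diagonal elements are those of $V$, multiplied by at most $\min(1,x^2)\le x$, where $x=2/(t|z_i-z_j|)$. Hence $0\le\sigma_t^2-\sigma^2\le N^2M/(2\pi^2t)$. We have proved the following.

**Theorem 2.** *In any fixed window, $0\le\langle\sigma_t^2-\sigma^2\rangle/N^2\le CN/t$, with $C$ independent of $N$ and $t$. Moreover, for Lebesgue almost every $k$,*

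$$M(k)\le N^2\ln^2N\quad\text{for all sufficiently large }N.\tag{10}$$

No information on the smallest level spacing is needed.

### B. The mixed phase space

Call a smooth embedded circle *Diophantine* if it is periodic under $T$ and its first return map is smoothly conjugate to a Diophantine rotation. The union of its images is a *cycle*. On a cycle, Fourier series allow any smooth function to be written as

$$r=\rho+\zeta\circ T-\zeta,\tag{11}$$

with $\rho$ constant and $\zeta$ smooth.

A *KAM domain* is an invariant open set whose boundary is a finite union of Diophantine circles, and which lies on one side of each of them. Its interior may be chaotic. Two Diophantine circles that meet must coincide, since orbits are dense in each. The KAM domains therefore form an algebra, up to null sets.

Let $V_-$ be the conditional expectation of $V$ on the $\sigma$-algebra that they generate. Let $V_+=\lim_t t^{-1}\sum_{n<t}V\circ T^n$ be the Birkhoff average. With variances taken with respect to area, define

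$$c_\pm(k)=\frac{{\rm Var}(V_\pm)}{4\pi^2}.\tag{12}$$

The coefficient $c_2$ proposed by LCT is $c_+$.

Our aim is to show that every KAM domain carries an operator which is conserved well enough for Eq. (10) to apply. Ordinary Weyl quantization just fails to do this, so we include one correction. In this subsection constants may depend on $k$ and on the domain, but not on $N$.

**Quantization.** For $u(q,p)=\sum_lu_l(q)e^{2\pi ilp}$, define

$$({\rm Op}(u)\psi)(n)=\sum_lu_l\Big(q_n+\frac l{2N}\Big)\psi(n+l).$$

The operators ${\rm Op}(e^{2\pi i(rq+lp)})$ are unitary, and for $|r|,|l|<N/2$ they are orthonormal for $\|\cdot\|_2$. Summing the Fourier series gives

$$\|{\rm Op}(u)\|\le C\|u\|_{C^2},\qquad \|{\rm Op}(u)\|_2\le\|u\|_{L^2}+CN^{-1}\|u\|_{C^2}.\tag{13}$$

For fixed smooth symbols we also have the standard facts ${\rm Op}(u){\rm Op}(\tilde u)={\rm Op}(u\tilde u)+O(1/N)$ and $N^{-1}{\rm Tr}\,{\rm Op}(u)\to\int u$ [16].

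A shift of the summation variable in Eq. (2) shows that $F^{-1}{\rm Op}(u)F={\rm Op}(u\circ S)$ exactly. Conjugation by the kick multiplies $u_l(q)$ by

$$\exp\Big\{\frac{ikN}{2\pi}\Big[V\Big(q+\frac l{2N}\Big)-V\Big(q-\frac l{2N}\Big)\Big]\Big\}=e^{2\pi ilw}\Big[1+\frac{i\pi l^3w''}{12N^2}+O\Big(\frac{l^6}{N^4}\Big)\Big].$$

With $\delta=1/(96\pi^2N^2)$, we obtain in operator norm

$$U^{-1}{\rm Op}(u)U={\rm Op}\big(u\circ T-\delta\,w''\partial_p^3(u\circ T)\big)+O(N^{-4}\|u\|_{C^8}).\tag{14}$$

**A classical invariant near the boundary.** Fix a KAM domain $\Omega$. We first recall the Birkhoff normal form in the version that we need. For every $L$ there is a smooth function $J$ on the torus such that

$$\Omega=\{J>0\},\qquad \partial\Omega=\{J=0\},\qquad \nabla J\ne0\ \text{on }\partial\Omega,\qquad J\circ T-J=O(|J|^L).\tag{15}$$

To see this, start from any function with the first three properties. Multiply it by a positive function so that the measure $\nu=(\text{arc length})/|\nabla J|$ is invariant on each boundary cycle. Area preservation then gives $\nabla(J\circ T)=\nabla J$ on $\partial\Omega$. This is the case $L=2$.

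Suppose next that $J\circ T-J=J^lr$ with $l\ge2$. Decompose $r$ on each cycle by Eq. (11), and replace $J$ by $J-\zeta J^l$, with $\zeta$ extended smoothly to a small collar. The new function satisfies $J\circ T-J=\rho J^l+O(|J|^{l+1})$.

Near a cycle $\Gamma$, the sets $\{0<J<t\}$ and $\{0<J\circ T<t\}$ have equal areas. Hence $\rho\,\nu(\Gamma)t^l=O(t^{l+1})$, so $\rho=0$. This completes the induction. We take $L=21$.

**The quantum correction.** Choose a smooth $f$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and set $\chi=f(J/\epsilon)$. By Eq. (15), for $m\le5$,

$$\|\chi\circ T-\chi\|_{C^m}\le C\epsilon^{L-1-m}.\tag{16}$$

The main error in Eq. (14) for $u=\chi$ is proportional to

$$w''\partial_p^3\chi=w''\big(\epsilon^{-3}f'''J_p^3+3\epsilon^{-2}f''J_pJ_{pp}+\epsilon^{-1}f'J_{ppp}\big),$$

where the derivatives of $f$ are evaluated at $J/\epsilon$. We cancel it by writing it as a difference along the dynamics. Define

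$$\Theta[J]=J_{qq}J_p^2-2J_{qp}J_qJ_p+J_{pp}J_q^2,\qquad \Lambda[J]=J_{qq}J_{pp}-J_{qp}^2 .$$

Both expressions are covariant under linear shears. Composition with $G$ acts on first and second derivatives as a linear shear, apart from one extra term $w''J_p$ in $J_{qq}$. Therefore

$$\Theta[J\circ T]=\Theta[J]\circ T+w''(J\circ T)_p^3,$$

$$\Lambda[J\circ T]=\Lambda[J]\circ T+w''(J\circ T)_p(J\circ T)_{pp}.$$

Writing $\Theta=\Theta[J]$ and $\Lambda=\Lambda[J]$, Eq. (15) gives

$$w''J_p^3=\Theta-\Theta\circ T+O(|J|^{L-2}),\qquad w''J_pJ_{pp}=\Lambda-\Lambda\circ T+O(|J|^{L-2}).$$

For the third term, use Eq. (11) to write $w''J_{ppp}=\rho+\zeta\circ T-\zeta$ on each boundary cycle, and extend $\zeta$ smoothly. Put

$$b=-\epsilon^{-3}f'''\Theta-3\epsilon^{-2}f''\Lambda+\epsilon^{-1}f'\zeta,\qquad d=b\circ T-b-w''\partial_p^3\chi .$$

For small $\epsilon$, the function $d$ is supported in $\{|J|\le2\epsilon\}$. Near each cycle it equals $-\rho\,\epsilon^{-1}f'+O(1)$.

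Integrate $d$ over a collar of one cycle $\Gamma$. The term $b\circ T-b$ gives zero by area preservation. The term $w''(q)\partial_p^3\chi$ also gives zero, being the $p$-derivative of a function with compact support in the collar. Thus $\rho\,\nu(\Gamma)=O(\epsilon)$ for all small $\epsilon$, and again $\rho=0$. It follows that

$$\|d\|_{L^2}\le C\epsilon^{1/2},\qquad\|d\|_{C^2}\le C\epsilon^{-5},\qquad\|b\|_{C^m}\le C_m\epsilon^{-3-m}.\tag{17}$$

Now take $\epsilon=N^{-1/6}$ and define the Hermitian operator $A={\rm Op}(\chi+\delta b)$. By Eq. (14), $U^{-1}AU-A$ equals, up to $O(N^{-4}\epsilon^{-8})$, the quantization of

$$(\chi\circ T-\chi)-\delta w''\partial_p^3(\chi\circ T-\chi)+\delta d-\delta^2w''\partial_p^3(b\circ T).$$

Equations (13), (16) and (17) bound the four terms in $\|\cdot\|_2$ by constants times

$$\epsilon^{18},\qquad N^{-2}\epsilon^{15},\qquad N^{-2}(\epsilon^{1/2}+N^{-1}\epsilon^{-5}),\qquad N^{-4}\epsilon^{-8}.$$

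Consequently

$$\|U^{-1}AU-A\|_2\le CN^{-2-1/12}.\tag{18}$$

The operator $A$ also approximates the indicator of $\Omega$. By Eq. (13), for every fixed smooth $u$,

$$\limsup_{N\to\infty}\|A-{\rm Op}(u)\|_2\le\|1_\Omega-u\|_{L^2}.\tag{19}$$

In particular $\|A\|_2$ is bounded, $N^{-1}{\rm Tr}A\to|\Omega|$, and $N^{-1}{\rm Tr}AV\to\int_\Omega V$.

**The lower bound.** Fix $k$ for which Eq. (10) holds. This condition does not depend on $\Omega$. Two applications of the Cauchy–Schwarz inequality give

$$\begin{aligned}\frac1N\Big|{\rm Tr}AV-\sum_jA_{jj}V_{jj}\Big|&\le M^{1/2}\Big(\frac1N\sum_{i,j}|A_{ij}|^2|z_i-z_j|\Big)^{1/2}\\&\le\big(M\,\|A\|_2\,\|U^{-1}AU-A\|_2\big)^{1/2}.\end{aligned}$$

By Eqs. (10) and (18), the right side is $O(N^{-1/24}\ln N)$. Hence

$$\frac1N\sum_jA_{jj}V_{jj}\longrightarrow\int_\Omega V.\tag{20}$$

Partition the torus, up to a null set, into KAM domains $\Omega_1,\dots,\Omega_r$, with operators $A^{(1)},\dots,A^{(r)}$. Let $m_\alpha$ be the mean of $V$ on $\Omega_\alpha$.

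Equation (19) shows that $\|\sum_\alpha A^{(\alpha)}-1\|_2\to0$. An indicator can be approximated in $L^2$ by the square of a smooth real function $u$, and ${\rm Op}(u^2)={\rm Op}(u)^2+O(1/N)$. So Eq. (19) also shows that the negative parts of the $A^{(\alpha)}_{jj}$ tend to zero in mean square over $j$.

Let $\Phi$ be a convex function on the real line, and let $\lambda_\alpha\le\Phi$ be a supporting line at $m_\alpha$. Then

$$\begin{aligned}\frac1N\sum_j\Phi(V_{jj})&=\sum_\alpha\frac1N\sum_jA^{(\alpha)}_{jj}\Phi(V_{jj})+o(1)\\&\ge\sum_\alpha\frac1N\sum_jA^{(\alpha)}_{jj}\lambda_\alpha(V_{jj})-o(1).\end{aligned}$$

By Eq. (20), the last expression tends to $\sum_\alpha|\Omega_\alpha|\Phi(m_\alpha)$. Conditional expectations on such partitions approximate $V_-$ in $L^2$. This sum can therefore be made arbitrarily close to $\int\Phi(V_-)$.

**The upper bound.** This is the usual quantum ergodicity argument [16], and it holds for every $k$. Jensen's inequality gives $\sum_j\Phi(V_{jj})\le{\rm Tr}\,\Phi(V_t)$. For fixed $t$, Eq. (14) and polynomial approximation of $\Phi$ give

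$$N^{-1}{\rm Tr}\,\Phi(V_t)\to\int\Phi\Big(t^{-1}\sum_{n<t}V\circ T^n\Big).$$

Letting $t\to\infty$ gives $\int\Phi(V_+)$. Since $V_{jj}=2\pi v_j/N$, we arrive at the following statement.

**Theorem 3.** *For almost every $k$ and every convex $\Phi$,*

$$\int\Phi(V_-)\le\liminf_{N\to\infty}\frac1N\sum_j\Phi\Big(\frac{2\pi v_j}N\Big)\le\limsup_{N\to\infty}\frac1N\sum_j\Phi\Big(\frac{2\pi v_j}N\Big)\le\int\Phi(V_+).$$

*In particular,*

$$c_-(k)\le\liminf_{N\to\infty}\frac{\sigma^2}{N^2}\le\limsup_{N\to\infty}\frac{\sigma^2}{N^2}\le c_+(k).\tag{21}$$

When $V_+=V_-$, this proves the mixed phase space formula of LCT and identifies the limiting distribution of the velocities.

In the next two subsections $V=\cos2\pi q$, so that $\int V=0$.

### C. Weak kicks

In the variables $x=2\pi q$ and $y=2\pi p/\sqrt k$, the map is

$$y'=y-\sqrt k\sin x,\qquad x'=x+\sqrt k\,y',$$

and $dq\,dp=\sqrt k\,dx\,dy/4\pi^2$. On bounded sets it agrees, to within $O(k)$, with the time $\sqrt k$ flow of the pendulum $H=y^2/2-\cos x$. Let $h(H)$ be the time average of $\cos x$ along this flow, and put $I=\int h^2\,dx\,dy$.

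We use Moser's small twist theorem [17]. Consider analytic exact area preserving maps of an annulus that differ by $O(k)$, in a fixed complex neighbourhood, from an integrable map whose rotation angle is $\sqrt k$ times a function of the action with nonzero derivative. For small $k$, every fixed subannulus contains an analytic Diophantine circle.

The pendulum has this twist at every energy $E>-1$ other than $E=1$. Hence there are KAM domains $\Omega_E$ which, in the scaled variables, converge to $\{H<E\}$ as $k\to0$.

For a lower bound, condition $V$ on the bands between finitely many of these domains. Let $k\to0$, and then refine and extend the set of energies. This gives

$$\liminf_{k\to0}k^{-1/2}\int V_-^2\ge \frac I{4\pi^2}.$$

For an upper bound, fix a large $E$. On the invariant set $\Omega_E$, the $L^2$ norm of $V_+$ is at most that of the average of $V$ over $\lfloor\tau/\sqrt k\rfloor$ steps. As $k\to0$, this average converges uniformly to the pendulum average over a time $\tau$. Letting $\tau\to\infty$ gives

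$$\limsup_{k\to0}k^{-1/2}\int_{\Omega_E}V_+^2\le \frac I{4\pi^2}.$$

Outside $\Omega_E$ we have $|p|\ge\sqrt{Ek}/2\pi$, taking $p\in[-\frac12,\frac12]$. On this invariant set the function $u=\frac12(\sin2\pi q\cot\pi p-\cos2\pi q)$ is bounded, and

$$u\circ T-u-V=\tfrac12\sin2\pi q\,[\cot\pi(p+w)-\cot\pi p]=O(k/p^2).$$

The Birkhoff average of $u\circ T-u$ vanishes. The integral of $V_+^2$ over this set is therefore at most

$$Ck^2\int_{\sqrt{Ek}/2\pi}^{\infty} p^{-4}dp=O(\sqrt k\,E^{-3/2}).$$

Letting $E\to\infty$ shows that both $c_-$ and $c_+$ are asymptotic to $\sqrt k\,I/16\pi^4$.

It remains to evaluate $I$. Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals with parameter $\mu\in(0,1)$.

- Librations have $H=2\mu-1$, period $4\mathsf K$, and $h=2\mathsf E/\mathsf K-1$.
- The two families of rotations have $H=2/\mu-1$, period $2\sqrt\mu\,\mathsf K$, and $h=1-2(\mathsf K-\mathsf E)/(\mu\mathsf K)$.

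The area element is the period times $dH$. Substituting these expressions gives the result.

**Theorem 4.** *For the standard map, $c_\pm(k)=(\kappa+o(1))\sqrt k$ as $k\to0$, where*

$$\kappa=\frac1{2\pi^4}\int_0^1\mathsf K\left[\Big(\frac{2\mathsf E}{\mathsf K}-1\Big)^2+\mu^{-3/2}\Big(1-\frac{2(\mathsf K-\mathsf E)}{\mu\mathsf K}\Big)^2\right]d\mu.\tag{22}$$

*The lower and upper limits of $\sigma^2/N^2$ both have this asymptotic form, as $k\to0$ outside a null set.*

### D. Strong kicks

Call an elliptic periodic orbit *generic* if it has no resonance of order at most four and its first Birkhoff coefficient is nonzero. Such an orbit is surrounded by arbitrarily small Diophantine circles [17]. The discs that they bound form a KAM domain, on which the mean of $V$ is close to its mean along the orbit.

Let $\mathcal O$ be the set of $k$ for which $T$ has a generic elliptic orbit with nonzero mean of $V$. This set is open, and $c_->0$ on it.

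We first exhibit explicit intervals. For an integer $m\ge0$ and $k>2\pi m$, there is a fixed point with

$$p=0,\qquad k\sin2\pi q=2\pi m,\qquad k\cos2\pi q=\gamma\equiv\sqrt{k^2-4\pi^2m^2}.$$

For $m\ge1$ it is an accelerator mode. The value of $V$ there is $\gamma/k\neq0$. The displacement $x$ of $2\pi q$ from this point obeys

$$x_{n+1}+x_{n-1}=(2-\gamma)x_n+\pi m\,x_n^2+\frac\gamma6x_n^3+O(x_n^4).$$

The point is elliptic for $0<\gamma<4$, and its resonances of order at most four occur at $\gamma=2$ and $\gamma=3$.

To find the twist, substitute $x_n=r\cos n\theta+r^2(u_0+u_2\cos2n\theta)+O(r^3)$. The second order gives

$$u_0=\frac{\pi m}{2\gamma},\qquad u_2=\frac{\pi m}{2\gamma(\gamma-3)}.$$

The resonant term at third order gives

$$2\cos\theta=2-\gamma+r^2\left[\frac{\pi^2m^2(2\gamma-5)}{2\gamma(\gamma-3)}+\frac\gamma8\right]+O(r^4).$$

The bracket is a nonzero multiple of the first Birkhoff coefficient, and it has only finitely many zeros. Thus $\mathcal O$ contains all but finitely many points of each interval

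$$2\pi m<k<\sqrt{4\pi^2m^2+16}.\tag{23}$$

To reach every interval of large $k$, we use two published results.

(i) Duarte [18, Theorems A and B] constructed, for large $k$, a hyperbolic set conjugate to a full shift. Each of its periodic points continues to all larger $k$. The parameters at which the stable and unstable manifolds of this point generically unfold a quadratic tangency are dense in that half-line. Taking a fixed point of the shift, we obtain a saddle fixed point $Q(k)$ with this property on some $[k_0,\infty)$.

(ii) In a generic unfolding of a quadratic homoclinic tangency of a smooth symplectic surface map, there are parameters arbitrarily near the tangency with a generic elliptic *single-round* orbit of arbitrarily long period [19]. All but a bounded number of the points of such an orbit lie in a prescribed small neighbourhood of the saddle.

At a fixed point, the trace of $DT$ is $2-k\cos2\pi q$. A saddle therefore has $V(Q)\ne0$. Choose the neighbourhood in (ii) so that $V$ keeps its sign there and $|V|>|V(Q)|/2$. A sufficiently long single-round orbit then has nonzero mean of $V$. Hence $\mathcal O$ is dense in $[k_0,\infty)$.

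For the upper bound we use Theorem C of Blumenthal, De Simoi and Zhang [20]. For large $k$ and all $n\ge1$, it gives

$$\Big|\int V\,(V\circ T^n)\Big|\le C\,(nk^{-3/4}+k^{-1/2}).$$

The $L^2$ norm of $V_+$ is at most that of the average of $V$ over $t$ steps. Hence $c_+\le C(t^{-1}+tk^{-3/4}+k^{-1/2})$, and we choose $t$ of order $k^{3/8}$. Combining these facts with Theorem 3 gives our last result.

**Theorem 5.** *For the standard map there is an open set $\mathcal O$, dense in some $[k_0,\infty)$ and containing all but finitely many points of each interval (23), such that*

$$\liminf_{N\to\infty}\frac{\sigma^2}{N^2}>0\quad\text{for almost every }k\in\mathcal O.$$

*For every sufficiently large $k$, $\ \limsup_{N\to\infty}\sigma^2/N^2\le Ck^{-3/8}$.*

By Fatou's lemma, $\liminf_N N^{-2}\int\sigma^2dk>0$ over every interval in $[k_0,\infty)$. So Eq. (1), with a finite $D$, fails as a large $N$ law on each such interval, whether or not one averages over $k$.

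For almost every $k\in\mathcal O$, the eigenfunctions are not quantum ergodic along any subsequence of $N$. The normalized velocities $v_j/\sigma$ are then uniformly bounded, so they have no Gaussian limit. This occurs in the regime where recent preprints establish positive metric entropy [21].

The case $m=1$ of Eq. (23) is approximately $6.283<k<7.448$. It contains the deviation near $k=6.5$ which LCT observed and suggested was due to accelerator modes. Theorem 5 shows that, for almost every $k$ in this window, the ratio of $\sigma^2$ to their prediction grows in proportion to $N$.

### E. Generalizations

Theorems 1 and 2 use only the form $U=Fe^{ikW}$. They hold for arbitrary unitary matrices $F$ and any bounded sequence of Hermitian matrices $V$, with no classical limit required. Theorem 3 holds for every smooth kick potential.

The two classical functions in Theorem 3 agree on the regular part of phase space. Let $\mathcal R$ be the union of those cycles that lie inside KAM domains contained in arbitrarily small neighbourhoods of them.

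Fix $\varepsilon>0$. The motion on such a cycle is uniquely ergodic, so some finite time average of $V$ is within $\varepsilon$ of a constant near it. On a sufficiently thin KAM domain around the cycle, $V_+$ is then within $\varepsilon$ of that constant. The same is true of $V_-$, which is a conditional expectation of $V_+$. Countably many such domains cover $\mathcal R$, and $\varepsilon$ is arbitrary. Hence $V_+=V_-$ almost everywhere on $\mathcal R$, and

$$c_+-c_-=\frac1{4\pi^2}\int(V_+-V_-)^2\le\frac{\sup V^2}{\pi^2}\,(1-|\mathcal R|),$$

where $|\mathcal R|$ denotes outer area.

In conclusion, the averaged velocity variance obeys an exact sum rule. The rule limits the mixing of nearly degenerate states so strongly that, for almost every $k$, KAM barriers are visible in the true eigenfunctions. For the standard map this establishes the quadratic law, with its leading coefficient at weak kicks. It also shows that the quadratic term survives within every interval of strong kicks.

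Two questions remain open. We have not shown that $c_+=c_-$ for all $k$, which is a problem about the classical ergodic decomposition. Nor have we proved Eq. (1) for uniformly hyperbolic maps. The set $\mathcal O$ may have small measure and its islands may be tiny, so Eq. (1) may still hold at other values of $k$, and it can remain a good approximation at moderate $N$.
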